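\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Connected $k$-factors in $(k+o(1))$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enomoto, Jackson, Katerinis and Saito proved that the toughness needed to force a $k$-factor is exactly $k$.
A connected $2$-factor is a hamiltonian cycle, and to force one the toughness must be raised from $2$ to at least $\frac94$.
We show that this extra cost of connectivity tends to zero as $k$ grows.
For all large $k$, every $(k+k^{-1/30})$-tough graph on $n\ge k+1$ vertices with $kn$ even has a connected $k$-factor, and even one of connectivity at least $k^{1/30}$.
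The toughness condition is sharp up to the vanishing additive term.
The main step is to show that every sufficiently tough graph has a highly connected spanning subgraph of bounded degree whose edges can be deleted so as to leave a tough graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

We first fix some notation; for other terms see \cite{Diestel}.
Graphs are finite and simple, except that identifying vertices may create parallel edges.
For a graph $G$, we write $d_G(x)$ for the degree of a vertex $x$, $\Delta(G)$ for the maximum degree, and $\omega(G)$ for the number of components.
For $X\subset V(G)$ and $Z\subset E(G)$, the graph $G-X-Z$ is obtained by deleting the vertices in $X$ and the edges in $Z$.
The number of edges between disjoint vertex sets $X$ and $Y$ is $e_G(X,Y)$.
We put $[L]=\{1,\ldots,L\}$, and $f(X)=\sum_{x\in X}f(x)$ for a real-valued function $f$.

An {\it $f$-factor} of $G$ is a spanning subgraph in which each vertex $x$ has degree $f(x)$.
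When $f$ is the constant $k$, it is a {\it $k$-factor}.
A graph $G$ is {\it $t$-tough} if $|X|\ge t\cdot\omega(G-X)$ whenever $\omega(G-X)\ge2$.
Thus a non-complete $t$-tough graph has connectivity, and hence minimum degree, at least $2t$.

Chv\'atal introduced toughness together with the following conjecture; see \cite{survey} for its history.

\begin{cnj}[\cite{Chvatal}, 1973]\label{cnj:Chvatal}
For some constant $t_0$, all $t_0$-tough graphs with at least three vertices have a hamiltonian cycle, that is, a connected $2$-factor.
\end{cnj}

If the factor need not be connected, then the required toughness is known exactly, for every degree.

\begin{thm}[\cite{EJKS}, 1985]\label{thm:EJKS}
Let $k\ge2$. Among graphs whose order $n$ satisfies $n\ge k+1$ and $kn\equiv0\pmod 2$, all $k$-tough graphs have a $k$-factor, while for each $\varepsilon>0$ some $(k-\varepsilon)$-tough graph has none.
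\end{thm}

It is therefore natural to ask how much more toughness is needed to make the factor connected.
In some classes nothing more is needed.
Sanka \cite{Sanka} proved that $\frac32$ is the sharp toughness for a $2$-factor in $(P_4\cup P_{10})$-free graphs, and Chen, Fan and Liu \cite{CFL} recently showed that in the subclass of $2K_2$-free graphs the same sharp value gives a hamiltonian cycle.

For general graphs, let $\tau_k$ be the infimum of all $t$ such that every $t$-tough graph on $n\ge k+1$ vertices with $kn$ even has a connected $k$-factor.
Conjecture \ref{cnj:Chvatal} says that $\tau_2$ is finite, and Theorem \ref{thm:EJKS} gives $\tau_k\ge k$.
The equality $\tau_2=2$ was conjectured for many years, until Bauer, Broersma and Veldman \cite{BBV} proved that $\tau_2\ge\frac94$.

Connected factors of tough graphs have mostly been studied with some freedom in the degrees.
Win \cite{Win} obtained spanning trees of bounded degree.
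Ellingham and Zha \cite{EZ} and Ellingham, Nam and Voss \cite{ENV} joined the components of a given factor while raising some degrees by one.
Hasanvand \cite{Hasanvand} obtained factors with many edge-disjoint spanning trees in which each degree takes one of two prescribed values.
In this paper the degrees are exact, and we determine $\tau_k$ up to an additive error that tends to zero.

\begin{thm}\label{thm:main}
There is an integer $k_0$ such that the following holds for all $k\ge k_0$.
Every $(k+k^{-1/30})$-tough graph on $n\ge k+1$ vertices with $kn$ even has a $k$-factor of connectivity at least $k^{1/30}$.
In particular,
\[k\le\tau_k\le k+k^{-1/30}.\]
\end{thm}

So $\tau_k-k\to0$, whereas $\tau_2-2\ge\frac14$.
We know of no earlier bound even of the form $\tau_k\le(1+o(1))k$.

The obvious approach is to choose a connected spanning subgraph $K$ of small degree and extend it to a $k$-factor.
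The difficulty is parity: the edges of $K$ may form entire cuts of induced subgraphs of $G$, and the toughness of $G$ does not control the odd components that result.
We overcome this with the following theorem, which may be of independent interest.

\begin{thm}\label{thm:removal}
There is a constant $c$ such that, for every integer $m\ge1$, every non-complete $cm^{28}$-tough graph $G$ has an $m$-connected spanning subgraph $K$ with $\Delta(K)\le cm^2$ for which $G-E(K)$ is $m$-tough.
\end{thm}

We have not optimized the exponents, and our $k_0$ is very large.
We do not decide whether $\tau_k=k$ for large $k$, and Theorem \ref{thm:main} says nothing about small $k$.

Section \ref{sec:pre} collects Tutte's $f$-factor theorem and some lemmas.
Theorems \ref{thm:removal} and \ref{thm:main} are proved in Sections \ref{sec:removal} and \ref{sec:main}, respectively.
Section \ref{sec:example} gives examples showing why our argument does not reach toughness exactly $k$.

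\section{Tutte's $f$-factor theorem and related lemmas}\label{sec:pre}

Let $f$ be a nonnegative integer-valued function on $V(G)$.
For disjoint sets $S,T\subset V(G)$, let $h(S,T)$ count the components $C$ of $G-(S\cup T)$ for which $f(V(C))+e_G(V(C),T)$ is odd, and put
\[\eta(S,T)=f(S)-f(T)+\sum_{x\in T}d_{G-S}(x)-h(S,T).\]

\begin{thm}[\cite{Tutte}, 1952]\label{thm:Tutte}
If $f(V(G))$ is even and $G$ has no $f$-factor, then $\eta(S,T)\le-2$ for some disjoint sets $S,T\subset V(G)$.
\end{thm}

We also need two facts about matroids.
The first is the base packing theorem of Edmonds and Fulkerson.

\begin{thm}[\cite{EF}, 1965]\label{thm:EF}
Matroids $M_1,\ldots,M_L$ on a set $E$, with rank functions $r_1,\ldots,r_L$, have pairwise disjoint bases if and only if $\sum_{i=1}^L(r_i(E)-r_i(A))\le|E\setminus A|$ for all $A\subset E$.
\end{thm}

The second is a weak form of a rounding theorem of Kir\'aly, Lau and Singh \cite{KLS}.
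We recall their argument, adapted to the form we need.

\begin{lem}\label{lem:round}
Let $M$ be a matroid on a set $U$, and let $\mathcal A$ be a finite indexed family of subsets of $U$ such that each element lies in at most $r$ members.
For $A\in\mathcal A$, let $b_A\ge0$.
Suppose that for all nonnegative weights $(w_A)_{A\in\mathcal A}$ some base $B$ satisfies $\sum_A w_A|B\cap A|\le\sum_A w_Ab_A$.
Then some base $B$ satisfies $|B\cap A|\le b_A+2r$ for all $A\in\mathcal A$.
\end{lem}

\begin{proof}
By the separation theorem for convex sets, the base polytope of $M$ contains a point $x$ with $x(A)\le b_A$ for all $A$.
Initially all these constraints are active.
We repeat the following step.

Fix every coordinate of $x$ that equals $0$ or $1$.
Replace $x$ by a vertex of the polytope cut out of the base polytope by the fixed coordinates and the active constraints.
Let $N$ be the number of fractional coordinates of $x$, and stop if $N=0$.
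Otherwise the tight constraints, restricted to the fractional coordinates, have rank $N$.
By the standard uncrossing argument, the tight rank constraints are spanned by those of a chain starting at $\emptyset$.
The difference of two consecutive members of this chain has integral $x$-value, so it contains either no fractional coordinate or at least two.
Hence the rank constraints contribute at most $N/2$, and there are at least $N/2$ active constraints.
One of them involves at most $2r$ fractional coordinates; declare it inactive.

The process ends with the incidence vector of a base $B$.
When the constraint for $A$ became inactive, at most $b_A$ elements of $A$ had value $1$ and at most $2r$ were fractional.
Thus $|B\cap A|\le b_A+2r$. Constraints that remain active hold for $B$.
\end{proof}

The next lemma allows us to delete edges as well as vertices from a tough graph.

\begin{lem}\label{lem:delete}
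Let $s\ge2$ be an integer and $G$ be a non-complete $s^2$-tough graph.
Then for all $X\subset V(G)$ and $Z\subset E(G)$,
\[\omega(G-X-Z)\le1+\frac{5(|X|+|Z|)}{s}.\]
\end{lem}

\begin{proof}
Let $p=|X|+|Z|$.
Since $G$ is $2s^2$-connected, we may assume $p\ge2s^2$.
At most $2p/s$ components of $G-X-Z$ are incident with more than $s$ edges of $Z$.
Let $\ell$ be the number of other components.
Among them we can greedily choose $\ell'\ge\ell/(s+1)$ such that no two are joined by an edge of $Z$.
The chosen components have at most $|X|+s\ell'$ neighbors in $G$ outside their union, and deleting these neighbors from $G$ leaves at least $\ell'$ components.
So either $\ell'\le1$ or $s^2\ell'\le|X|+s\ell'$.
In both cases $\ell'\le2p/s^2$, and hence $\ell\le3p/s$.
\end{proof}

\section{Proof of Theorem \ref{thm:removal}}\label{sec:removal}

We construct many spanning trees such that each vertex is a leaf in all but a bounded number of them.
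Packings of this kind were used as certificates of connectivity by Censor-Hillel, Ghaffari and Kuhn \cite{CGK}.
With suitable degree bounds they will also protect toughness.
Each tree is obtained by joining up the components of a star forest.

\begin{defn}\label{def:system}
Let $L\ge20$ be an integer.
An {\it $L$-star system} on a set $V$ consists of pairwise edge-disjoint forests $F_1,\ldots,F_L$ with vertex set $V$ such that
\begin{itemize}
\item every component of $F_i$ is a star, possibly a single vertex, with a designated center;
\item the sets $B_1,\ldots,B_L$ are pairwise disjoint, where $B_i$ is the set of centers of $F_i$;
\item the union of $F_1,\ldots,F_L$ has maximum degree less than $3L^2$.
\end{itemize}
Let $G$ be a graph on $V$, not necessarily containing these forests.
A {\it linking} of the system in $G$ consists of pairwise disjoint sets $E_1,\ldots,E_L\subset E(G)$ such that
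\begin{itemize}
\item $E_i$ is a spanning tree of the multigraph $G_i$ obtained from $G$ by identifying the vertices of each star of $F_i$ and deleting loops;
\item every vertex is incident with at most $120$ edges of $E_1\cup\cdots\cup E_L$;
\item every star of $F_i$ is incident with at most $120$ edges of $E_i$.
\end{itemize}
For $I\subset[L]$, we denote by $H_I$ the graph on $V$ with edge set $\bigcup_{i\in I}(E(F_i)\cup E_i)$.
\end{defn}

Each star has at most $3L^2$ vertices, and $\Delta(H_I)\le3L^2+120\le4L^2$.
It is essential that the bound $120$ does not depend on $L$.

We first find star systems, using the local lemma in the way that is usual for domatic partitions \cite{FHKS}.

\begin{lem}\label{lem:stars}
Let $L\ge20$ and $D\ge L^2$ be integers, $G$ be a non-complete $4D$-tough graph, and $Q$ be a spanning subgraph of $G$ with $\Delta(Q)\le D$.
Then $G-E(Q)$ contains an $L$-star system on $V(G)$.
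\end{lem}

\begin{proof}
By Theorem \ref{thm:EJKS}, $G$ has a $4D$-factor.
Orient it so that every in-degree and out-degree is $2D$, and delete the edges of $Q$.
Every vertex $v$ still has out-degree $d^+(v)\ge D$.
Give each arc leaving $v$ the weight $L^2/d^+(v)\le L^2/D\le1$.
The total weight leaving a vertex is $L^2$, and the total weight entering it is at most $2L^2$.
By the integrality of flows, applied to the bipartite graph of tails and heads, there is a spanning subdigraph with all out-degrees equal to $L^2$ and all in-degrees at most $2L^2$.
We work in this subdigraph.

Color the vertices independently and uniformly with colors from $[L]$.
The event that some color is missing among the out-neighbors of a given vertex has probability at most $L(1-1/L)^{L^2}\le Le^{-L}$.
It shares variables with fewer than $2L^4$ other such events.
Since $e\cdot Le^{-L}\cdot2L^4<1$ for $L\ge20$, the Lov\'asz local lemma \cite{AS} gives a coloring in which every vertex has out-neighbors of all colors.

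Let $B_i$ be the set of vertices of color $i$, and form $F_i$ by joining each vertex outside $B_i$ to one out-neighbor in $B_i$.
An arc can be used only in the forest indexed by the color of its head, so the forests are edge-disjoint.
Their union has maximum degree at most $L+2L^2<3L^2$.
\end{proof}

\begin{lem}\label{lem:link}
Let $G$ be a non-complete $225L^4$-tough graph.
Then every $L$-star system on $V(G)$ has a linking in $G$.
\end{lem}

\begin{proof}
Let $M$ be the direct sum, over $(i,j)\in[L]\times[11]$, of copies of the cycle matroid of the connected multigraph $G_i$.
Its elements are the triples $(e,i,j)$ with $e\in E(G_i)$.
We define the following sets and bounds.
\begin{itemize}
\item For each vertex $v$, the set of triples with $e$ incident with $v$ has bound $110$.
\item For each $i$ and each star $C$ of $F_i$, the set of triples $(e,i,j)$ with $e$ incident with $C$ has bound $110$.
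\item For each $e\in E(G)$, the set of triples with first entry $e$ has bound $1$.
\end{itemize}
Every triple lies in exactly five of these sets.

We verify the hypothesis of Lemma \ref{lem:round}.
Let nonnegative weights $w_v$, $w_C$, $w_e$ be given, where stars of different forests are regarded as distinct.
Let $\mu_i(e)$ be the largest weight of the five sets containing $(e,i,j)$; it does not depend on $j$.
Let $T_i$ be a minimum spanning tree of $G_i$ with respect to $\mu_i$.
For $\theta\ge0$, let $c_i(\theta)$ be the number of components of the spanning subgraph of $G_i$ formed by the edges with $\mu_i(e)\le\theta$.
By the greedy algorithm, exactly $c_i(\theta)-1$ edges of $T_i$ satisfy $\mu_i(e)>\theta$.
Thus, for the base $B$ consisting of $11$ copies of each $T_i$,
\begin{equation}\label{eq:cost}
\sum_A w_A|B\cap A|\le55\sum_{i=1}^L\sum_{e\in E(T_i)}\mu_i(e)=\int_0^\infty55\sum_{i=1}^L(c_i(\theta)-1)\,d\theta.
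\end{equation}

Fix $\theta$.
Let $X$, $Y_i$ and $Z$ be the sets of vertices, stars of $F_i$ and edges, respectively, whose weight exceeds $\theta$.
Let $X_i$ consist of $X$ and all vertices of the stars in $Y_i$, so that $|X_i|\le|X|+3L^2|Y_i|$.
The stars meeting a given component of $G-X_i-Z$ all lie in one of the components counted by $c_i(\theta)$.
A star meeting no component of $G-X_i-Z$ either belongs to $Y_i$ or has its center in $X$.
Lemma \ref{lem:delete} with $s=15L^2$ therefore gives
\[c_i(\theta)-1\le\frac{|X|+3L^2|Y_i|+|Z|}{3L^2}+|Y_i|+|X\cap B_i|.\]
Since the sets $B_i$ are disjoint and $3L\ge55$, we obtain
\[55\sum_{i=1}^L(c_i(\theta)-1)\le110|X|+110\sum_{i=1}^L|Y_i|+|Z|.\]
The integral of the right side over $\theta$ is $110\sum_v w_v+110\sum_C w_C+\sum_e w_e$.
Together with (\ref{eq:cost}), this is the hypothesis of Lemma \ref{lem:round}.

That lemma, with $r=5$, gives a base meeting the three kinds of sets in at most $120$, $120$ and $11$ elements, respectively.
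It consists of spanning trees $T_{i,j}$ of $G_i$ for $(i,j)\in[L]\times[11]$, and each edge of $G$ lies in at most $11$ of them.
Let $M_i$ be the matroid on $E=E(G)$ that agrees with the cycle matroid of $G_i$ on $\bigcup_jE(T_{i,j})$ and has all other edges as loops.
For $A\subset E$, its rank function satisfies $r_i(E)-r_i(A)\le|E(T_{i,j})\setminus A|$ for every $j$.
Hence
\[\sum_{i=1}^L(r_i(E)-r_i(A))\le\frac1{11}\sum_{i,j}|E(T_{i,j})\setminus A|\le|E\setminus A|.\]
By Theorem \ref{thm:EF}, the matroids $M_i$ have pairwise disjoint bases $E_i$.
Since $E_i\subset\bigcup_jE(T_{i,j})$, both degree bounds are inherited, and $E_1,\ldots,E_L$ is a linking.
\end{proof}

The next lemma is the reason for Definition \ref{def:system}.

\begin{lem}\label{lem:protect}
Let $G$ be a non-complete graph containing an $L$-star system on $V(G)$ and a linking of it.
Let $m\ge1$ be an integer and $I\subset[L]$ with $|I|\ge520m$.
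\begin{enumerate}[$(i)$]
\item The graph $H_I$ is $m$-connected.
\item Let $D\ge1$ be an integer and $R$ be a subgraph of $G$, edge-disjoint from $H_I$, with $\Delta(R)\le D$.
If $G$ is $(DL^3)^2$-tough, then $G-E(R)$ is $m$-tough.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\subset V(G)$.
Call an edge $uv\in E_i$ {\it damaged} if $X$ contains $u$, $v$, or the center of one of the two stars of $F_i$ containing $u$ and $v$.
A vertex is the center of at most one star of the whole system, so there are at most $240|X|$ damaged edges in total.
If $i\in I$, an undamaged edge of $E_i$ gives a path in $H_I-X$ between the centers of its two stars.
Since $E_i$ is a tree on the stars, we have the following.
\begin{equation}\label{eq:centers}
\parbox{0.85\textwidth}{If $i\in I$ and $E_i$ has $a$ damaged edges, then at most $a+1$ components of $H_I-X$ meet $B_i$.}
\end{equation}

For $(i)$, note that $|V(G)|\ge L>m$, and let $|X|<m$.
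As $241|X|<|I|$, there is $i\in I$ such that $E_i$ has no damaged edge and $B_i\cap X=\emptyset$.
By (\ref{eq:centers}), $B_i$ lies in one component of $H_I-X$.
Every other vertex has a neighbor in $B_i$, so $H_I-X$ is connected.

For $(ii)$, let $G'=G-E(R)$ and suppose $\omega(G'-X)\ge2$.
Choose $i\in I$ such that $E_i$ has at most $240|X|/|I|$ damaged edges.
Let $p$ be the number of components of $G'-X$ meeting $B_i$, and $q$ the number of the others.
Since $H_I\subset G'$, (\ref{eq:centers}) gives $p\le1+240|X|/|I|$.

Let $W$ be the set of vertices in the $q$ other components.
Each vertex of $W$ belongs to a star of $F_i$ centered in $X$, so $|W|\le3L^2|X|$.
Let $Z$ be the set of edges of $R$ with an end in $W$; then $|Z|\le3DL^2|X|$.
The $q$ components are also components of $G-X-Z$, and that graph has at least one more component if $p\ge1$.
By Lemma \ref{lem:delete} with $s=DL^3$,
\[q+\min\{p,1\}\le1+\frac{5\cdot4DL^2|X|}{DL^3}\le1+\frac{20|X|}{|I|}.\]
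Consequently
\[\omega(G'-X)=p+q\le1+\frac{260|X|}{|I|}\le1+\frac{|X|}{2m}.\]
Thus $|X|\ge2m(\omega(G'-X)-1)\ge m\cdot\omega(G'-X)$.
\end{proof}

The edges of a linking may coincide with edges of the star forests.
To avoid this we apply the construction twice, and use the first system only to keep the graph tough after the stars of the second have been removed.

\begin{proof}[Proof of Theorem \ref{thm:removal}]
Put
\[L=1040m,\qquad L_1=520\cdot225L^4,\qquad t=(3L^2L_1^3)^2.\]
Both $t/m^{28}$ and $4L^2/m^2$ are absolute constants; let $c$ be the larger one.
Let $G$ be a non-complete $t$-tough graph.

By Lemma \ref{lem:stars}, with $D=L_1^2$ and no edges deleted, $G$ contains an $L_1$-star system.
Since $t\ge225L_1^4$, Lemma \ref{lem:link} gives a linking of it in $G$.
Let $Q$ be the corresponding graph $H_{[L_1]}$, so that $\Delta(Q)\le4L_1^2$.

By Lemma \ref{lem:stars} with $D=4L_1^2$, the graph $G-E(Q)$ contains an $L$-star system $F_1,\ldots,F_L$.
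Let $R$ be the union of these forests.
Lemma \ref{lem:protect}$(ii)$, applied to the first system with $D=3L^2$, shows that $G-E(R)$ is $225L^4$-tough.
By Lemma \ref{lem:link}, the second system has a linking $E_1,\ldots,E_L$ in $G-E(R)$.
The $2L$ sets $E(F_i)$ and $E_i$ are now pairwise disjoint.

Partition $[L]$ into sets $I$ and $J$ of size $520m$, and consider the edge-disjoint graphs $K=H_I$ and $H_J$ given by the second system.
We have $\Delta(K)\le4L^2$, and $K$ is $m$-connected by Lemma \ref{lem:protect}$(i)$.
Since $t\ge(4L^5)^2$, Lemma \ref{lem:protect}$(ii)$, applied to $H_J$ with $K$ in place of $R$, shows that $G-E(K)$ is $m$-tough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to extend the subgraph $K$ to a $k$-factor.
As in the proof of Theorem \ref{thm:EJKS} in \cite{EJKS}, we obtain a small cut from an independent subset of $T$.
The new point is that the toughness of $G-E(K)$ makes the term $h(S,T)$ negligible.

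\begin{lem}\label{lem:extend}
Let $0<\varepsilon\le1$, and let $k$ and $D$ be positive integers with $2(D+2)^2\le\varepsilon k$.
Let $G$ be a non-complete $(k+\varepsilon)$-tough graph on $n$ vertices with $kn$ even.
If $K$ is a spanning subgraph of $G$ such that $\Delta(K)\le D$ and $G-E(K)$ is $\frac2\varepsilon$-tough, then $K$ is contained in a $k$-factor of $G$.
\end{lem}

\begin{proof}
Let $G'=G-E(K)$ and $f(x)=k-d_K(x)$.
Then $f\ge k-D>1$, and $f(V(G))=kn-2|E(K)|$ is even.
It suffices to find an $f$-factor of $G'$.
Suppose there is none.
By Theorem \ref{thm:Tutte}, applied to $G'$, there are disjoint sets $S,T$ with $\eta(S,T)\le-2$.

For $x\in T$, write $d(x)=d_{G-S}(x)$.
Then $f(x)-d_{G'-S}(x)\le k-d(x)$.
The toughness of $G'$ gives
\[h(S,T)\le\omega(G'-(S\cup T))\le1+\frac\varepsilon2(|S|+|T|).\]
Substituting these estimates and $f(S)\ge(k-D)|S|$ into $\eta(S,T)\le-2$, we get
\[\sum_{x\in T}\Bigl(k+\frac\varepsilon2-d(x)\Bigr)\ge\Bigl(k-D-\frac\varepsilon2\Bigr)|S|+1.\]
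The terms with $d(x)\ge k+1$ are negative.
So the set $T_0=\{x\in T\mid d(x)\le k\}$ is nonempty, and
\begin{equation}\label{eq:lower}
\sum_{x\in T_0}\Bigl(k+\frac\varepsilon2-d(x)\Bigr)>(k-D-1)|S|.
\end{equation}

Go through $T_0$ in nondecreasing order of $d$, and select a vertex if none of its neighbors in $G$ has been selected.
Let $I$ be the resulting independent set.
Every $y\in T_0$ is equal or adjacent to some $x\in I$ with $d(x)\le d(y)$, and each $x$ serves at most $d(x)+1$ vertices $y$.
Therefore
\begin{equation}\label{eq:greedy}
\sum_{x\in T_0}\Bigl(k+\frac\varepsilon2-d(x)\Bigr)\le\sum_{x\in I}(d(x)+1)\Bigl(k+\frac\varepsilon2-d(x)\Bigr).
\end{equation}

Deleting $S$ and at most $\sum_{x\in I}d(x)$ further vertices from $G$ isolates every vertex of $I$.
Hence
\begin{equation}\label{eq:supply}
|S|\ge\sum_{x\in I}(k+\varepsilon-d(x)),
\end{equation}
by the toughness of $G$ if $|I|\ge2$, and by the bound on its minimum degree if $|I|=1$.

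Finally, for every integer $d$ with $0\le d\le k$ we have
\begin{equation}\label{eq:ratio}
(d+1)\Bigl(k+\frac\varepsilon2-d\Bigr)\le(k-D-1)(k+\varepsilon-d).
\end{equation}
This is clear if $d\le k-D-2$.
Otherwise $z=k+\varepsilon-d$ satisfies $z\le D+2$, and the left side is at most
\[(k+1)z-\frac{(k+1)\varepsilon}2\le(k+1)z-(D+2)^2\le(k-D-1)z.\]

By (\ref{eq:greedy}), (\ref{eq:ratio}) and (\ref{eq:supply}), the left side of (\ref{eq:lower}) is at most $(k-D-1)|S|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon=k^{-1/30}$, and let $G$ be a $(k+\varepsilon)$-tough graph on $n\ge k+1$ vertices with $kn$ even.
If $G$ is complete, we use Harary's $k$-regular $k$-connected graph on $n$ vertices \cite{Harary}.
So assume that $G$ is not complete.

Let $c$ be as in Theorem \ref{thm:removal}, and put $m=\lceil2/\varepsilon\rceil$ and $D=\lceil cm^2\rceil$.
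Then $cm^{28}=O(k^{28/30})$ and $(D+2)^2=O(k^{4/30})$.
Hence $cm^{28}\le k$ and $2(D+2)^2\le\varepsilon k$ when $k$ is large.
By Theorem \ref{thm:removal}, $G$ has an $m$-connected spanning subgraph $K$ with $\Delta(K)\le D$ such that $G-E(K)$ is $\frac2\varepsilon$-tough.
By Lemma \ref{lem:extend}, some $k$-factor of $G$ contains $K$, and this factor is $m$-connected.
The bound $\tau_k\ge k$ follows from Theorem \ref{thm:EJKS}.
\end{proof}

\section{Examples of subgraphs in no $k$-factor}\label{sec:example}

We show that Lemma \ref{lem:extend} has no analogue at toughness exactly $k$, even if $\Delta(K)=2$ and $G-E(K)$ is itself $k$-tough.

Let $k\ge3$ and $p\ge k^2$ with $p\equiv k\pmod2$.
Take disjoint cliques $A_1,\ldots,A_p$ of size $k-1$, a clique $B$ of size $p(k-1)$, and a clique $S$ of size $p+k$.
Put $A=A_1\cup\cdots\cup A_p$.
Form $G$ by adding a perfect matching between $A$ and $B$ and all edges between $S$ and $A\cup B$.
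The order of $G$ is even.
Let $K$ be the spanning subgraph whose edges form a cycle that alternates between $S$ and $B$ and passes through all of $S$.

We claim that $G'=G-E(K)$, and hence $G$, is $k$-tough.
Let $\omega(G'-X)\ge2$.
If $S\not\subset X$, the components are $(S\cup A)\setminus X$ and $B\setminus X$.
Then $X$ meets every matching edge, so $|X|\ge p(k-1)\ge2k$.
If $S\subset X$, let $j$ be the number of components disjoint from $B$.
Each is of the form $A_i\setminus X$, where $X$ meets all $k-1$ matching edges at $A_i$.
Since $j\le p$,
\[|X|\ge p+k+j(k-1)\ge k(j+1)\ge k\cdot\omega(G'-X),\]
which proves the claim.

Every vertex of $A$ has only $k-1$ neighbors outside $S$.
So a $k$-factor of $G$ has at least $p(k-1)$ edges between $S$ and $A$, and at most
\[k(p+k)-p(k-1)=p+k^2<2(p+k)=|E(K)|\]
edges between $S$ and $B$.
Thus no $k$-factor contains $K$.

These examples limit the method only; they do not show that $\tau_k>k$.
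We leave open whether, for $k\ge3$, every $k$-tough graph on $n\ge k+1$ vertices with $kn$ even has a connected $k$-factor.

\end{document}
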